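\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\hnabla}{\hat{\nabla}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Bochner-Weitzenb\"ock formulas via Cartan's formula]{Bochner-Weitzenb\"ock formulas for statistical structures via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53B05, 53B12; Secondary: 53C05, 58A10}
\keywords{statistical structure, conjugate connection, Laplacian, Bochner-Weitzenb\"ock formula, Cartan's formula}

\begin{abstract}
We give a short proof of Opozda's Bochner-Weitzenb\"ock formulas for differential forms on statistical manifolds. In normal coordinates of the statistical connection, Cartan's formula splits a Laplacian into two sums. One is the connection Laplacian with a drift term, and the other is the Weitzenb\"ock curvature operator. The Riemannian formula is not used; it is obtained as a special case.
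\end{abstract}

\maketitle

\section{Introduction}

Bochner's technique rests on a formula comparing the Hodge Laplacian with the Laplacian of a connection. Opozda \cite[Theorem 10.1]{O} found such formulas for a statistical structure $(g,\nabla)$, and the aim of this note is to prove them in a simpler way. (Statements of \cite{O} are numbered as in the arXiv version.) Her theorem covers three cases:

\smallskip
\noindent i) arbitrary statistical structures;

\noindent ii) equiaffine structures, for which some volume form is $\nabla$-parallel;

\noindent iii) trace-free structures, for which the volume form of $g$ is $\nabla$-parallel.
\smallskip

\noindent All three will follow from a single identity, formula \eqref{key} below.

The proof in \cite{O} works in a frame adapted to the Levi-Civita connection and evaluates the two halves of the Laplacian separately on $k$ vector fields. The difference tensor $K$ then enters every argument of the form. The resulting sums are cancelled, or regrouped into derivatives for the conjugate connection $\onabla$, by a further computation. That is the only proof of the full theorem known to us. Among later works, Popescu, Rovenski and Stepanov \cite{PRS} treat singular distributions, using the contraction lemmas of \cite{O}. Wei and Wang \cite{WW} derive Lichnerowicz type formulas for perturbations of $d+\delta$ from the Riemannian formula.

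We use normal coordinates $x^1,\dots,x^n$ of $\nabla$ itself. At their origin the gradients of the $x^j$ are $\onabla$-parallel, so the Lie derivatives along these gradients are $\onabla$-derivatives. One application of Cartan's formula therefore gives the mixed second derivative $\onabla\nabla$ directly, and the cancellations are not needed.

The ingredients have earlier sources. Writing $d$, $\delta$ and the curvature term with exterior and interior products is standard in the Riemannian case, see \cite{Wu}. Weitzenb\"ock formulas were related to Lie derivatives along gradient fields in \cite[Appendix]{ER}, and were obtained with Cartan's formula for operators in H\"ormander form in \cite[Section 2.4]{ELL}. Our two frames are a pointwise version of the dual frames of a dually flat space \cite[Section 3.3]{AN}. What we add is their combination for a pair of conjugate connections.

Section 2 fixes the notation. The Laplacians and the adjoint operators are recalled in Section 3, with proofs of the elementary facts from \cite{O} that we need. The theorem is stated and proved in Section 4.

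\section{Statistical structures}

Throughout, $(M,g)$ is a smooth $n$-dimensional Riemannian manifold with Levi-Civita connection $\hnabla$. An endomorphism $A$ of $TM$ acts on forms as a derivation:
\[
(A\omega)(X_1,\dots,X_k)=-\sum_l\omega(X_1,\dots,AX_l,\dots,X_k).
\]
In a chart $x^1,\dots,x^n$ we write $\partial_j=\partial/\partial x^j$ and $Z_j=\grad x^j=\sum_i g^{ij}\partial_i$. Thus
\begin{equation}\label{dual}
g(\partial_i,Z_j)=\delta_{ij},\qquad \tr_gB=\sum_jB(Z_j,\partial_j)
\end{equation}
for every bilinear map $B$ on $TM$.

We use the following textbook facts. The first is Cartan's formula $\Lie_X=d\iota_X+\iota_Xd$. Next, a torsion-free connection $D$ satisfies, on forms,
\begin{equation}\label{torsionfree}
d=\sum_i dx^i\wedge D_{\partial_i},\qquad \Lie_X=D_X-DX,
\end{equation}
where $DX$ is the endomorphism $Y\mapsto D_YX$. Finally, the Christoffel symbols of such a connection vanish at the origin of its normal coordinates \cite[Chapter III, \S 8]{KN}.

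Let $(g,\nabla)$ be a statistical structure: $\nabla$ is torsion-free and $(\nabla_Xg)(Y,Z)$ is symmetric in $X,Y$. The conjugate connection is defined by
\begin{equation}\label{conjugate}
Xg(Y,Z)=g(\nabla_XY,Z)+g(Y,\onabla_XZ).
\end{equation}
Put $K=\nabla-\hnabla$. Then $K_XY=K_YX$, and
\[
0=(\nabla_Xg)(Y,Z)-(\nabla_Yg)(X,Z)=g(X,K_ZY)-g(Y,K_ZX).
\]
So each $K_Z$ is self-adjoint. It follows that $\onabla=\hnabla-K$, that $\onabla$ is torsion-free, and that $(g,\onabla)$ is statistical as well.

Set $E=\tr_gK$, so that $g(E,X)=\tr K_X$, and let $S_E$ be the endomorphism $Y\mapsto\nabla_YE$. The Riemannian volume form satisfies $\nabla_X\nu_g=-g(E,X)\nu_g$. Hence the structure is trace-free exactly when $E=0$. A triple $(g,\nabla,\nu)$, where $\nu$ is a volume form with $\nabla\nu=0$, is called an equiaffine statistical structure.

\section{Laplacians and formal adjoint operators}

For a connection $D$ define the codifferential
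\begin{equation}\label{codifferential}
\delta^D\omega=-\tr_g(D_{\cdot}\,\omega)(\cdot,\dots)=-\sum_j\iota_{Z_j}D_{\partial_j}\omega .
\end{equation}
For $D=\hnabla$ this is the Hodge codifferential $\delta$. In the notation of \cite{O}, there are three Laplacians:
\[
\Delta=d\delta+\delta d,\qquad
\Delta^{\nabla}=d\delta^{\onabla}+\delta^{\onabla}d,\qquad
\Delta^{\onabla}=d\delta^{\nabla}+\delta^{\nabla}d .
\]

\begin{lemma}\label{laplacians}
On differential forms, $\Delta=\Delta^{\onabla}-\Lie_E$ and $\Delta^\nabla=\Delta^{\onabla}-2\Lie_E$.
\end{lemma}

\begin{proof}
Since $K_{\partial_j}X_l=\sum_i g(K_{X_l}\partial_j,\partial_i)Z_i$, we have
\begin{multline*}
-\sum_j(K_{\partial_j}\omega)(Z_j,X_2,\dots,X_k)=\omega(E,X_2,\dots,X_k)\\
+\sum_{l\ge2}\sum_{i,j}g(K_{X_l}\partial_j,\partial_i)\,\omega(Z_j,X_2,\dots,Z_i,\dots,X_k),
\end{multline*}
with $Z_i$ in place of $X_l$. In the last sum the first factor is symmetric in $i,j$ and the second is skew, so the sum vanishes. Thus $\delta^\nabla=\delta+\iota_E$ and $\delta^{\onabla}=\delta-\iota_E$. Now apply Cartan's formula.
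\end{proof}

Let $S$ be a section of $\operatorname{Hom}(TM,\Lambda^kT^*M)$, for example $S=\nabla\omega$. As in \cite[Section 7]{O}, put
\begin{equation}\label{adjoints}
\nabla^*S=-\tr_g(\onabla_{\cdot}S)(\cdot)+SE,\qquad
\nabla^{*\nu}S=-\tr_g(\onabla_{\cdot}S)(\cdot),
\end{equation}
where $(\onabla_XS)Y=\onabla_X(SY)-S(\onabla_XY)$. In particular,
\begin{equation}\label{twoadjoints}
\nabla^*\nabla=\nabla^{*\nu}\nabla+\nabla_E .
\end{equation}

These operators are the formal adjoints of $\nabla$ for $\nu_g$ and for a $\nabla$-parallel volume form $\nu$, respectively. To see this, take a $k$-form $\eta$ and define a vector field $V$ by $g(V,X)=g(\eta,SX)$. Formula \eqref{conjugate}, which extends to forms, gives
\[
\tr\nabla V=g(\nabla\eta,S)+g\bigl(\eta,\tr_g(\onabla_{\cdot}S)(\cdot)\bigr).
\]
The divergence of $V$ is $\tr\nabla V$ for $\nu$, and $\tr\hnabla V=\tr\nabla V-g(\eta,SE)$ for $\nu_g$. For compactly supported $\eta$ both claims follow by integration.

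\section{Bochner-Weitzenb\"ock formulas for differential forms}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Weitzenb\"ock curvature operator of $\nabla$ is
\[
(\W^R\omega)(X_1,\dots,X_k)=\sum_{l,j}\bigl(R(e_j,X_l)\omega\bigr)(X_1,\dots,e_j,\dots,X_k),
\]
where $e_1,\dots,e_n$ is an orthonormal frame and $e_j$ replaces $X_l$. It is zero on functions. Moving $e_j$ to the first place and using \eqref{dual}, we can write it as
\begin{equation}\label{W}
\W^R\omega=\sum_{i,j}dx^i\wedge\iota_{Z_j}R(\partial_j,\partial_i)\omega .
\end{equation}

\begin{thm}[Opozda]\label{main}
The following identities hold on differential forms of every degree.

\noindent{\rm i)} For every statistical structure $(g,\nabla)$,
\begin{align*}
\Delta&=\nabla^*\nabla+\W^R+\nabla_E-\Lie_E=\nabla^*\nabla+\W^R+S_E,\\
\Delta^\nabla&=\nabla^*\nabla+\W^R+2S_E-\nabla_E .
\end{align*}

\noindent{\rm ii)} For an equiaffine statistical structure $(g,\nabla,\nu)$,
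\[
\Delta^\nabla=\nabla^{*\nu}\nabla+\W^R+2\nabla_E-2\Lie_E=\nabla^{*\nu}\nabla+\W^R+2S_E .
\]

\noindent{\rm iii)} For a trace-free statistical structure, $\Delta=\nabla^*\nabla+\W^R$.
\end{thm}

\begin{proof}
It is enough to show that
\begin{equation}\label{key}
\Delta^{\onabla}=\nabla^*\nabla+\nabla_E+\W^R .
\end{equation}
Indeed, i) then follows from Lemma \ref{laplacians} and the equality $S_E=\nabla_E-\Lie_E$ of \eqref{torsionfree}. Substituting \eqref{twoadjoints} in i) gives ii), and setting $E=0$ gives iii).

Fix $p\in M$, take normal coordinates of $\nabla$ at $p$, and write $\nabla_j=\nabla_{\partial_j}$. By \eqref{codifferential} and Cartan's formula, on the whole chart
\begin{equation}\label{split}
\begin{aligned}
\Delta^{\onabla}\omega
&=-\sum_j\bigl(d\,\iota_{Z_j}\nabla_j\omega+\iota_{Z_j}\nabla_j\,d\omega\bigr)\\
&=-\sum_j\Lie_{Z_j}\nabla_j\omega+\sum_j\iota_{Z_j}\bigl(d\nabla_j\omega-\nabla_jd\omega\bigr).
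\end{aligned}
\end{equation}
We evaluate the last two sums at $p$, where $\nabla\partial_i=0$ and $\nabla dx^i=0$.

The functions $g(\partial_i,Z_j)$ are constant, so \eqref{conjugate} gives $\onabla Z_j=0$ at $p$. As $\onabla$ is torsion-free, \eqref{torsionfree} yields $\Lie_{Z_j}=\onabla_{Z_j}$ at $p$. Also $\sum_j\onabla_{Z_j}\partial_j=-2E$ at $p$, because $\onabla=\nabla-2K$. Hence, by \eqref{adjoints},
\[
-\sum_j\Lie_{Z_j}\nabla_j\omega
=-\tr_g\bigl(\onabla_{\cdot}(\nabla\omega)\bigr)(\cdot)+2\nabla_E\omega
=\nabla^*\nabla\omega+\nabla_E\omega .
\]

From $d=\sum_idx^i\wedge\nabla_i$ we get $d\nabla_j\omega-\nabla_jd\omega=\sum_idx^i\wedge R(\partial_i,\partial_j)\omega$ at $p$. So the second sum in \eqref{split} equals
\[
\sum_{i,j}g^{ij}R(\partial_i,\partial_j)\omega-\sum_{i,j}dx^i\wedge\iota_{Z_j}R(\partial_i,\partial_j)\omega .
\]
Since $R(\partial_i,\partial_j)$ is skew in $i,j$, the first term vanishes and the remaining one is $\W^R\omega$ by \eqref{W}. This proves \eqref{key}.
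\end{proof}

Passing from $\nabla$ to $\onabla$ replaces $E$ by $-E$ and $R$ by the curvature tensor $\overline R$ of $\onabla$. Applying \eqref{key} and \eqref{twoadjoints} to $(g,\onabla)$, we also recover the formula of \cite[Proposition 10.3]{O}.

\begin{corollary}
For every statistical structure, $\Delta^\nabla=\onabla^*\onabla-\onabla_E+\W^{\overline R}$. If $\overline\nu$ is a $\onabla$-parallel volume form, then
\[
\Delta^\nabla=\onabla^{*\overline\nu}\onabla+\W^{\overline R}-2\onabla_E .
\]
\end{corollary}

\begin{remark}
For $K=0$ the argument proves the classical Weitzenb\"ock formula. It uses only the non-degeneracy of $g$, so Theorem \ref{main} also holds for indefinite metrics, with $\W^R$ defined by \eqref{W}.
\end{remark}

\end{document}
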